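\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cD}{\mathcal D}\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\bG}{\mathbb G}\newcommand{\bH}{\mathbb H}
\newcommand{\bT}{\mathbb T}\newcommand{\bL}{\mathbb L}
\newcommand{\Fq}{\mathbb F_q}\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}\newcommand{\fe}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\title[Unipotent orbital integrals]{Unipotent orbital integrals on the Iwahori--Hecke algebra in every residual characteristic}
\author{Claude}
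\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over a non-archimedean local field $F$ of characteristic different from $2$. We determine the restrictions to the Iwahori--Hecke algebra of the invariant distributions supported on unipotent elements. They are the restrictions of those distributions of compact type which, on each parahoric subgroup, are combinations of the Deligne--Lusztig characters $R_{\bT}(1)$. Nothing is assumed about the type of $G$, its ramification or the residue field, and $2$-adic fields are included. This proves a conjecture of Waldspurger, previously treated by Court\`es for quasi-split groups in good residual characteristic, outside types $E_7$ and $E_8$. We also show that the conjecture fails over fields of characteristic $2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Throughout, $F$ is a non-archimedean local field with residue field $\Fq$ of characteristic $p$, and $G$ is the group of $F$-points of a connected reductive $F$-group. We fix an Iwahori subgroup $I$ and denote by $\cH$ the algebra of compactly supported $I$-biinvariant functions. Let $\cD_{c,1}$ be the space of invariant distributions supported in the union of the parahoric subgroups. Its restriction to $\cH$ is finite-dimensional. We compare two families in $\cD_{c,1}$.
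\begin{itemize}
\item The orbital integrals $J(\gamma,\cdot)$ of the elements of regular reduction of the maximal unramified tori (\S\ref{ss}). As in \cite{C}, (C1) is the condition that each of these tori contains such an element. It holds when $q$ is large.
\item The space $\cD_u$ of invariant distributions supported on $\cU$, the union of the unipotent radicals of the parabolic subgroups of $G$. In characteristic zero, $\cD_u$ is the span of the unipotent orbital integrals. The same holds in positive characteristic when there are finitely many orbits and their integrals converge.
\end{itemize}

Waldspurger \cite[3.2]{W} conjectured that $J(\gamma,\cdot)|_\cH$ depends only on the torus containing $\gamma$, and that the two families span the same space of linear forms on $\cH$. The best earlier result known to us is that of Court\`es \cite{C}. For quasi-split $G$ he proved the first assertion. He obtained the second assuming in addition (C1), that $p$ is good, and that $G$ has no factor $E_7$ or $E_8$. His method is to show that each family spans all of $\cD_{c,1}|_\cH$, and he observed that this breaks down for the finite groups $E_7$ and $E_8$. For large $p$, the homogeneity theorems of Waldspurger \cite{W2} and DeBacker \cite{DB} give another approach to $\cD_u$.

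We remove the hypotheses on $G$ and $p$. We also give a statement which does not need (C1). Call $D\in\cD_{c,1}$ \emph{uniform} if, for each parahoric subgroup $K\supset I$, its restriction to the elements of $\cH$ supported in $K$ is given by a linear combination of the characters $R_\bT(1)$ of the reductive quotient of $K$. Let $\cD_{\rm unif}$ be the space of uniform distributions. The main result (Theorem \ref{main}) is the following.

\begin{theo}
For all $F$ and $G$ we have $\cD_{\rm unif}|_\cH\subset\cD_u|_\cH$. If the characteristic of $F$ is not $2$, then $\cD_{\rm unif}|_\cH=\cD_u|_\cH$.
\end{theo}

Under (C1) the $J(\gamma,\cdot)$ span $\cD_{\rm unif}|_\cH$ (Theorem \ref{thss}). We deduce:

\begin{cor}
Suppose that the characteristic of $F$ is not $2$ and that (C1) holds. Then the unipotent distributions and the orbital integrals of regular reduction span the same space on $\cH$.
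\end{cor}

This space need not be all of $\cD_{c,1}|_\cH$. Consider the condition:

\smallskip
\emph{(E): The reductive quotient of some parahoric subgroup has a simple factor of type ${}^2D_n$ ($n\ge4$), ${}^2E_6$, $E_7$ or $E_8$.}
\smallskip

For unramified $G$, it says that $G$ itself has such a factor. We prove (Theorems \ref{thE} and \ref{main}):

\begin{theo}
We have $\cD_{\rm unif}|_\cH=\cD_{c,1}|_\cH$ if and only if (E) fails. If $F$ has characteristic $2$ and $G$ is unramified and satisfies (E), then $\cD_{\rm unif}|_\cH\ne\cD_u|_\cH$.
\end{theo}

The restriction on the characteristic is therefore necessary. When $F$ has characteristic $2$ and (E) holds, we do not determine $\cD_u|_\cH$.

The types ${}^2D_n$ and ${}^2E_6$ are not excluded in the arXiv version of \cite{C}, and the spanning statements there need this correction. For example, the finite group ${}^2D_4$ has ten principal series characters but only nine classes of maximal tori.

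Section 3 adapts the cuspidal decomposition of \cite{C} to arbitrary $G$, and attaches distributions to cuspidal functions of any depth. Section 4 treats the semisimple side. In Section 5 we first write the Green functions as combinations of characters induced from subgroups generated by root subgroups. These subgroups have analogues at depth $r$. We show that the resulting distributions, evaluated on $\cH$, are exponential polynomials in $r$, \emph{including at $r=0$}. This replaces homogeneity and needs no hypothesis on $p$. The opposite inclusion comes from Ranga Rao's formula and the theory of character sheaves.

\section{Preliminaries}

\subsection{Parahoric subgroups}

Let $S$ be a maximal split torus, $\cA$ its apartment in the reduced building, and $\fa$ the direction of $\cA$. We assume that $I$ fixes an alcove of $\cA$. Let $G^1$ be the subgroup generated by the parahoric subgroups and $W_a$ its affine Weyl group.

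Let $\Sigma$ be the set of affine roots of $G$ over the maximal unramified extension, viewed as affine functions on $\cA$; distinct roots may give the same function. The gradient of $a$ is written $\dot a$. For some integer $n_0\ge1$, the set $\Sigma$ is a finite union of progressions $a+n_0\Z$.

We write $K_{x,r}\supset K_{x,r+}$ for the Moy--Prasad groups, defined with the minimal congruent filtration on tori \cite[Ch.~13]{KP}. Put $K_x=K_{x,0}$ and $\bG_x=K_x/K_{x,0+}$. The root system of $\bG_x$ is $\Phi_x=\{\dot a:a(x)=0\}$. We use freely the decomposition of these groups into root subgroups. It shows, for $x,y\in\cA$ and $r\ge s\ge0$, that
\begin{equation}\label{index}
[K_{x,r+}:K_{x,r+}\cap K_{y,s+}]=q^{\#\{a\in\Sigma\,:\,a(x)>r,\ a(y)\le s\}},
\end{equation}
and that the image of $K_{x,r+}\cap K_y$ in $\bG_y$ is made of the root subgroups with $a(y)=0$ and $a(x)>r$.

\subsection{Functions on finite groups}

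Let $\bH$ be the group of points of a connected reductive group over $\Fq$, with Frobenius $\sigma$. Fix a $\sigma$-stable Borel subgroup and a $\sigma$-stable maximal torus in it. Let $\Phi$ be the root system, $W$ the Weyl group and $\fe$ the real cocharacter space. For $\mu\in\fe^\sigma$ let $U_\mu\subset U'_\mu$ be the unipotent subgroups with roots $\alpha(\mu)>1$ and $\alpha(\mu)\ge1$ respectively. The quotient $U'_\mu/U_\mu$ is commutative. Put
\[
\ell_\mu=\sum_{h\in\bH}{}^h1_{U_\mu},\qquad (\phi,\phi')=\sum_{h\in\bH}\phi(h)\phi'(h).
\]
We use four spaces of class functions, all stable under complex conjugation:
\begin{itemize}
\item $\cP(\bH)$, spanned by the constituents of the permutation character on the flag variety;
\item $\cN(\bH)$, the subspace of $\cP(\bH)$ orthogonal to all the $R_\bT(1)$;
\item $\cG(\bH)$, spanned by the Green functions $Q_\bT$, extended by zero;
\item $\cL(\bH)$, spanned by the $\ell_\mu$.
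\end{itemize}
The averages under conjugation of the Borel-biinvariant functions form $\cP(\bH)$. The spaces $\cP$ and $\cN$ are stable under Harish-Chandra restriction, and $\cP$ is stable under Harish-Chandra induction. A function is \emph{cuspidal} if its proper Harish-Chandra restrictions vanish. Each element of $\cP(\bH)$ is a sum of functions induced from cuspidal elements of the $\cP(\bL)$, where $\bL$ runs over the Levi subgroups of the parabolic subgroups.

An element $\phi\in\cP(\bH)$ is orthogonal to $R_\bT(\theta)$ for $\theta\ne1$. Hence, for $s$ regular in $\bT$ \cite[Ch.~7]{Ca},
\begin{equation}\label{dl}
|\bH|\,\phi(s)=(\phi,R_\bT(1))=|\bT|\,(\phi,Q_\bT).
\end{equation}
In particular $\cN(\bH)=\cP(\bH)\cap\cG(\bH)^\perp$.

\section{Invariant distributions of compact type}

\subsection{Cuspidal decomposition}

We write $f\equiv f'$ if every invariant distribution takes the same value on $f$ and $f'$. For a class function $\phi$ on $\bG_x$, let $[\phi]_x$ be its inflation to $K_x$, extended by zero and divided by $\vol(K_x)$. Thus $D\in\cD_{c,1}$ is uniform if and only if $D([\phi]_x)=0$ for all $x$ and all $\phi\in\cN(\bG_x)$.

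Let $\cH_0$ be the span of the elements of $\cH$ supported in a parahoric subgroup containing $I$. An element of $\cD_{c,1}$ which vanishes on $\cH_0$ vanishes on $\cH$. This is proved in \cite[\S3.6]{C} for quasi-split groups, and follows in general from \cite{HN} and the Newton decomposition \cite{He}. We can therefore compare subspaces of $\cD_{c,1}|_\cH$ through their annihilators in the finite-dimensional space $\cH_0$.

A \emph{flat} is the affine span $E$ of a facet of $\cA$. Its direction defines a Levi subgroup $M_E$, and $E$ maps to a vertex of the reduced building of $M_E$. For $x$ in a facet open in $E$, the group $\bG_x$ is the reductive quotient $\bG_E$ of $M_E$ at this vertex. Let $R$ be a set of representatives for the flats modulo $N_G(S)$. A class function on $\bG_E$ is \emph{symmetric} if it is fixed by the stabilizer of $E$ in $N_G(S)$. The next two lemmas follow \cite[\S\S3.2, 3.4]{C}.

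\begin{lemma}\label{dec}
For a class function $\phi$ on $\bG_E$, the class $[\phi]_E$ of $[\phi]_x$ modulo $\equiv$ does not depend on the facet open in $E$ containing $x$. Every $f\in\cH_0$ satisfies
\begin{equation}\label{cusp}
f\equiv\sum_{E\in R}[\phi_E]_E,\qquad\phi_E\in\cP(\bG_E)\text{ cuspidal and symmetric.}
\end{equation}
\end{lemma}

\begin{proof}
If $y$ is in the closure of the facet of $x$, averaging over $K_y$ gives $[\phi]_x\equiv[{\rm Ind}\,\phi]_y$. Harish-Chandra induction does not depend on the parabolic subgroup. This proves the first assertion for adjacent facets of $E$, hence in general. For the second, average over each parahoric subgroup, decompose into induced cuspidal functions, and conjugate by $N_G(S)$.
\end{proof}

For a parabolic subgroup $P=MN$ with $M\supset S$, let $f^P$ be the constant term of $f$. If $D$ is an invariant distribution on $M$, then $f\mapsto D(f^P)$ is invariant on $G$. This operation preserves $\cD_{c,1}$ and $\cD_u$.

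\begin{lemma}\label{ct}
Let $\phi$ be cuspidal on $\bG_E$. On $M$ we have
\[
([\phi]_E)^P\equiv\sum_nc_n[{}^n\phi]_{nE},\qquad c_n>0,
\]
where $n$ runs over a finite set of elements of $N_G(S)$ with $M_{nE}\subset M$. This set may be taken to contain $1$ if $M_E\subset M$.
\end{lemma}

\begin{proof}
Write $G$ as a finite union of double cosets $PnK_x$, with $x$ in a facet open in $E$. The coset of $n$ contributes a positive multiple of $m\mapsto\int_N[{}^n\phi]_{nx}(mu)\,du$. By cuspidality this vanishes unless $N\cap K_{nx}$ has trivial image in $\bG_{nx}$, that is, unless $M_{nE}\subset M$. In that case it is a positive multiple of the inflation of ${}^n\phi$ to $M\cap K_{nx}$.
\end{proof}

\subsection{Distributions attached to cuspidal functions}\label{dist}

Let $x$ be a vertex and $r\in n_0\Z_{\ge0}$. Put $V_r=K_{x,r}/K_{x,r+}$. Then $V_0=\bG_x$. For $r>0$ the group $V_r$ is commutative, and its root subgroups are also indexed by $\Phi_x$. For $\lambda\in\fa$ and small $\eps>0$, let $V_r^{\lambda>0}\subset V_r^{\lambda\ge0}$ be the images of $K_{x+\eps\lambda,r+}\subset K_{x+\eps\lambda,r}$.

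A $K_x$-invariant function $\psi$ on $V_r$ is \emph{cuspidal} if its sum over each coset of $V_r^{\lambda>0}$ in $V_r^{\lambda\ge0}$ is zero, for all $\lambda\ne0$. We inflate such a function to $K_{x,r}$ and put
\[
\Delta_\psi(f)=\vol(K_{x,r+})^{-1}\sum_{g\in G^1/K_x}\int_Gf\cdot{}^g\psi,\qquad f\in C_c^\infty(G).
\]

\begin{lemma}\label{finite}
This sum has finitely many nonzero terms. If $f$ vanishes on $\cU$, then $\Delta_\psi(f)=0$ as soon as $r$ exceeds a bound depending only on $f$.
\end{lemma}

\begin{proof}
Fix $o\in\cA$. Since $f$ has finitely many $K_o$-conjugates, it suffices to consider the terms with $y=gx\in\cA$. Let $f$ be supported in a compact set $\Omega$ and biinvariant under a compact open subgroup $K'$.

If $y$ is far from $o$, there is a maximal parabolic subgroup $P=MN$, defined by some $\lambda\in\fa$, such that $\alpha(o-y)$ is large for every root $\alpha$ of $N$. Then $N\cap K_{y,r}\subset K'$. By cuspidality, the term vanishes provided that the image of every $h\in\Omega\cap K_{y,r}$ lies in the subgroup $V_r^{\lambda\ge0}$ at $y$. We check this.

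For $r>0$, write $h=\bar umu$ according to the Iwahori decomposition. Then $\bar um$ lies in $\Omega K'$ and in the parabolic subgroup opposite to $P$. So $\bar u$ stays in a fixed compact subset of the opposite unipotent radical, and this subset lies in $K_{y,r+}$ when $y$ is far.

For $r=0$, we have $h(N\cap K_y)h^{-1}\subset K_{o,0+}$ when $y$ is far. Let $\mathbb P$ be the parabolic subgroup of $\bG_y$ defined by $\lambda$. The image of $h$ conjugates the unipotent radical of $\mathbb P$ into a Borel subgroup contained in $\mathbb P$. By the Bruhat decomposition it belongs to $\mathbb P$.

Finally, take the Iwahori decomposition of $K_{y,r}$ for a Weyl chamber whose closure contains $y-o$. It gives $K_{y,r}\subset\cU K_{o,r}$ for $r>0$. This proves the last assertion, since $f$ is $K_{o,r}$-invariant for large $r$.
\end{proof}

The distribution $\Delta_\psi$ is invariant under $G^1$ and the centre $Z$. Summing its conjugates under the finite group $G/ZG^1$ gives an invariant distribution $\bar\Delta_\psi$. Now let $E$ be a flat and $P$ a parabolic subgroup with Levi factor $M_E$. For $\psi$ cuspidal on $\bG_E$, apply the construction to $M_E$, with $r=0$, and put
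\[
D_{E,\psi}(f)=\bar\Delta_\psi(f^P).
\]
This is an element of $\cD_{c,1}$.

\begin{lemma}\label{orth}
If $f$ is as in \eqref{cusp} and $E\in R$, then $D_{E,\psi}(f)=c_E(\psi,\phi_E)$ with $c_E>0$.
\end{lemma}

\begin{proof}
Work in $M_E$. If $x$ is a vertex and $y\ne x$, the image of $K_x\cap K_{y,0+}$ in $\bG_x$ is the unipotent radical of a proper parabolic subgroup. So $\int\psi\cdot[\phi]_y=0$ for every $\phi$. By Lemma \ref{ct}, $D_{E,\psi}([\phi]_{E'})$ is therefore a positive combination of the $(\psi,{}^n\phi)$, for finitely many $n$ with $nE'=E$. There is at least one term if $E'=E$.
\end{proof}

\section{Semisimple orbital integrals}

\subsection{Elements of regular reduction}\label{ss}

Let $T$ be a maximal unramified torus. Its apartment over the maximal unramified extension meets the building of $G$ in an affine space $\mathcal B(T)$. For $y\in\mathcal B(T)$, the parahoric subgroup $K_T$ of $T$ maps onto a maximal torus of $\bG_y$, and every maximal torus of $\bG_y$ arises in this way. A regular element $\gamma\in K_T$ has \emph{regular reduction} if its image in $\bG_y$ is regular for all $y\in\mathcal B(T)$.

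\begin{theo}\label{thss}
If $\gamma\in T$ has regular reduction, then $J(\gamma,\cdot)$ is uniform, and its restriction to $\cH$ depends only on $T$. Under (C1) these restrictions span $\cD_{\rm unif}|_\cH$.
\end{theo}

\begin{proof}
A parabolic subgroup of $\bG_y$ containing the image of $\gamma$ contains the image of $K_T$. So near each point of $\mathcal B(T)$, the fixed set of $\gamma$ coincides with $\mathcal B(T)$. By convexity the two sets are equal. It follows that
\[
J(\gamma,[\phi]_x)=\sum_gc_g\,\phi(\overline{g^{-1}\gamma g}),\qquad c_g>0,
\]
where $g$ runs over the double cosets in $Z_G(T)\backslash G/K_x$ with $gx\in\mathcal B(T)$. The $c_g$ do not depend on $\gamma$. The first assertions follow from \eqref{dl}.

Let $f$, as in \eqref{cusp}, be killed by all the $J(\gamma,\cdot)$. Take $E\in R$ and an elliptic maximal torus $\bT$ of $\bG_E$. Lift it to $T$ with $\mathcal B(T)=E$, and choose $\gamma\in T$ of regular reduction. By \eqref{dl}, a cuspidal element of $\cP$ vanishes on the regular elements of non-elliptic tori. So only the facets open in $E$ contribute, and by symmetry $J(\gamma,f)$ is a positive multiple of $\phi_E(\bar\gamma)$. Hence $(\phi_E,R_\bT(1))=0$. For non-elliptic $\bT$ the same holds by cuspidality. Thus every $\phi_E$ lies in $\cN(\bG_E)$, and every uniform distribution kills $f$.
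\end{proof}

\subsection{Non-uniform distributions}

The spaces $\cP$ and $\cN$ are unchanged by restriction of scalars and by passage to the adjoint group. Moreover
\begin{equation}\label{prod}
\cN(\bH_1\times\bH_2)=\cN(\bH_1)\otimes\cP(\bH_2)+\cP(\bH_1)\otimes\cN(\bH_2).
\end{equation}
The study of $\cN$ therefore reduces to the following statement, proved in \S\ref{pf1}.

\begin{prop}\label{ker}
Let $\bH$ be absolutely simple. Then $\cN(\bH)=0$ unless $\bH$ has type ${}^2D_n$ ($n\ge4$), ${}^2E_6$, $E_7$ or $E_8$. In type ${}^2E_6$ it is contained in the span of the families with four elements. In types $E_7$ and $E_8$ it is contained in the span of the exceptional families. In types ${}^2D_4$ and $E_7$ it has dimension one.
\end{prop}

\begin{theo}\label{thE}
We have $\cD_{\rm unif}|_\cH=\cD_{c,1}|_\cH$ if and only if (E) fails.
\end{theo}

\begin{proof}
If (E) fails, all the $\cN(\bG_x)$ are zero. If (E) holds, there is a flat $E$ such that the adjoint group of $\bG_E$ is $\Fq$-simple of type ${}^2D_4$ or $E_7$. Let $e$ span $\cN(\bG_E)$. It is cuspidal, since $\cN$ vanishes for the proper Levi subgroups. It is symmetric, since the Coxeter graphs $B_3$ and $E_7$ of the two Hecke algebras have no nontrivial automorphism. By Lemma \ref{orth}, $D_{E,\bar e}([e]_E)\ne0$. So $D_{E,\bar e}$ is not uniform.
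\end{proof}

\subsection{Proof of the proposition}\label{pf1}

We use Lusztig's description of the multiplicities in the $R_\bT(1)$ \cite[\S\S12.3, 13.6--13.9]{Ca}. As in \cite[\S4.2]{C}, we work one family at a time. Call \emph{uniform part} of a family the intersection of its span with that of the $R_\bT(1)$. In types $A$ and ${}^2A$ every class function is uniform.

In split types $B$, $C$, $D$, the block to be inverted is, up to signs and a scalar, the matrix $((-1)^{|X\cap Y|})$ indexed by the $z$-subsets of a set with $2z+1$ elements. It commutes with the symmetric group. On the $j$-th constituent of the permutation module, $0\le j\le z$, its eigenvalue is $(-2)^j$ times the coefficient of $t^{z-j}$ in $(1-t^2)^{z-j}(1+t)$. This is nonzero.

In a non-exceptional family with four elements, the uniform part is the orthogonal of a vector with coefficients $\pm1$. Such a family contributes to $\cN$ if and only if all four characters are in the principal series. This happens for the one such family of ${}^2D_4$ and for those of ${}^2E_6$. It happens in no other exceptional type, including ${}^3D_4$. An exceptional family contains two principal series characters with the same uniform projection, so it contributes one dimension. There is one such family in $E_7$.

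There remain the families with group $S_n$, $3\le n\le5$. Identify the span of the family with the invariant functions $\phi(x,y)$ on commuting pairs in $S_n$. The character $(x,\rho)$ corresponds to $y\mapsto\rho(y)$, and the Fourier transform exchanges $x$ and $y$. Write $g_i$ for an element of order $i$, with $g_2$ a transposition and $g_2'$ a double transposition.

In split types, the principal series consists of the pairs with $\rho(x)=\rho(1)$, with the following omissions in $G_2$, $F_4$ and the $S_5$-family of $E_8$. One omits $(1,\sgn)$. For $n\ge4$ one also omits one pair $(g_2',\eta)$, where $\eta$ is a nontrivial linear character of the centralizer of $g_2'$. Put $\epsilon=\eta(g_4)=\pm1$.

Let $\phi\in\cN$. Then $\phi(x,xy)=\phi(x,y)$, and $\phi(\cdot,y)$ is orthogonal to every $\rho$ with $(y,\rho)$ in the principal series. For $y=1$ this gives $\phi(x,1)=k\sgn(x)$ for a constant $k$. If $(1,\sgn)$ is not omitted, then $k=0$. Now take $y=g_2,g_3,g_2',g_4,g_5,g_6$ in turn, and use $\phi(g_2',\cdot)\perp\eta$. Every value of $\phi$ becomes a multiple of $k$. In particular:
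\[
\begin{array}{c|ccccccc}
y&1&g_2&g_3&g_2'&g_4&g_5&g_6\\\hline
\phi(1,y)&k&k&-2k&-(1+2\epsilon)k&(2+\epsilon)k&-4k&-2k
\end{array}
\]
If $(1,\sgn)$ is omitted, then $\sum_y\sgn(y)\phi(1,y)=0$. For $n=3,4,5$ this sum is $-6k$, $-(36+12\epsilon)k$ and $-(180+60\epsilon)k$ respectively. So $k=0$ and $\phi=0$.

In the $S_3$-family of ${}^2E_6$, the uniform part is as in $E_6$. The principal series omits the pairs $(g_3,\rho)$ with $\rho\ne1$, and one pair $(1,\rho_0)$ with $\rho_0$ linear. The condition at $y=1$ gives $\phi(x,1)=0$, hence $\phi(g_3,\cdot)=0$. The condition at $g_3$ gives $\phi(1,g_3)=0$. Orthogonality to $\rho_0$ gives $\phi(1,g_2)=0$. Finally the condition at $g_2$ gives $\phi(g_2,g_2)=0$. \qed

\section{Unipotent orbital integrals}

\subsection{Some results on finite groups}

\begin{prop}\label{green}
For every $\bH$ and every $q$, we have $\cG(\bH)\subset\cL(\bH)$.
\end{prop}

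The proof is given in \S\ref{pf2}. Precup and Sommers \cite{PS} proved, for complex Lie algebras, the sheaf-theoretic counterpart of the opposite inclusion.

\begin{prop}\label{van}
Let $e\in\cN(\bH)$.
\begin{enumerate}
\item If $p$ is odd, $e$ vanishes on the unipotent elements.
\item For every $p$ and $\mu$, the sum of $e$ over each coset of $U_\mu$ in $U'_\mu$ is zero.
\item Suppose that $p=2$, that $e\ne0$, and that the adjoint group is $\Fq$-simple of type ${}^2D_4$ or $E_7$. Then $e$ vanishes on the non-regular unipotent elements, but not on all the regular ones.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{prod} we may assume that $\bH$ is adjoint and absolutely simple, of one of the four types in Proposition \ref{ker}.

We use Shoji's theorem \cite[II, Theorems 3.2, 4.1]{Sh}, which holds for all $p$ thanks to \cite{L4}; see \cite[Theorem 3.3]{Ht}. The span of a family of unipotent characters has an orthogonal basis of characteristic functions $\chi_A$ of character sheaves. Those in the principal series span the uniform part. So $e$ is a combination of $\chi_A$ with $A$ outside the principal series and in the families listed in Proposition \ref{ker}. By \cite{L2}, each such $A$ is a summand of a complex induced from a cuspidal character sheaf $A_0$ on the adjoint quotient of a Levi subgroup. This Levi subgroup has type $D_{4k^2}$ with $k\ge1$ if $\bH$ has type ${}^2D_n$. It has type $D_4$ for ${}^2E_6$, and type $E_7$ for $E_7$ and $E_8$. The sheaf $A_0$ is clean and supported on the closure of a single class.

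If $p$ is odd, this class is not unipotent. Indeed, by \cite[\S\S13, 15]{L1}, adjoint $E_7$ has no unipotent cuspidal pair, and $SO_m$ has one only when $m$ is a square, which $8k^2$ is not. This proves (1), and (2) for odd $p$.

Let $p=2$. In types $D_4$ and $E_7$, the sheaf $A_0$ comes from a nontrivial local system on the regular unipotent class \cite{L2,Ht}. This proves (3). The component group of the centralizer of a regular unipotent element $u$ is generated by $u$.

We prove (2) in the exceptional types with the Shintani twisting operator (see \cite{DM}). For any connected group over $\Fq$, the map $\Theta:h^{-1}\sigma(h)\mapsto\sigma(h)h^{-1}$ permutes the rational conjugacy classes and preserves their sizes. Since $A$ is simple and equivariant, each $g$ acts on the stalk $A_g$ by a scalar $\theta_A$ independent of $g$, and $\chi_A\circ\Theta=\theta_A^{\pm1}\chi_A$. Parabolic induction preserves this scalar, so $\theta_A=\theta_{A_0}\ne1$. The operator $\Theta$ of $U'_\mu$ is compatible with that of $\bH$. It preserves each coset of $U_\mu$, because $U'_\mu/U_\mu$ is commutative. So the sum of $\chi_A$ over a coset is zero.

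It remains to prove (2) in type ${}^2D_n$ with $p=2$. Let $\mathcal V$ be the span of the functions $\sum_{h}{}^h\psi$, where $\psi$ is a function on some $U'_\mu/U_\mu$. We claim that $\mathcal V=\cG(\bH)$. This suffices, since $e\perp\cG(\bH)$. We have $\cG(\bH)\subset\cL(\bH)\subset\mathcal V$ by Proposition \ref{green}, so we need only bound $\dim\mathcal V$.

The group $U'_\mu/U_\mu$ is a vector group on which the parabolic subgroup defined by $\mu$ acts linearly. We may therefore identify it with its Lie algebra. Each $\psi$ then also defines an invariant function on the nilpotent cone of ${\rm Lie}\,\bH$. By the Bruhat decomposition, the scalar product of two of our functions is a combination of sums over the groups $U'_\mu\cap U'_{w\mu'}$. Consider the homomorphism
\[
U'_\mu\cap U'_{w\mu'}\longrightarrow U'_\mu/U_\mu\times U'_{w\mu'}/U_{w\mu'}.
\]
It has the same image as its differential, and a connected kernel of the same dimension. The Gram matrices on the group and on the Lie algebra are therefore equal. So $\dim\mathcal V$ is at most the number of rational nilpotent orbits.

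Xue \cite{X} proved that, for adjoint type $D$ in characteristic $2$, the Springer correspondence is a bijection from ${\rm Irr}\,W$ onto the set of all pairs formed by a nilpotent orbit and an irreducible equivariant local system. The number of rational nilpotent orbits is thus the number of $\sigma$-stable irreducible characters of $W$. This is the number of classes of maximal tori, which is $\dim\cG(\bH)$.
\end{proof}

\subsection{Proof of the proposition}\label{pf2}

We prove Proposition \ref{green}. The method, which classifies simple modules by an extremal point of their support, is modelled on the use of the Langlands classification in \cite{EM} and on the theory of semicuspidal modules \cite{TW}.

In this subsection groups are algebraic groups over $\overline{\mathbb F}_q$, and we may assume $\bH$ semisimple. Give $\fe$ a Euclidean norm invariant under $W$ and $\sigma$. The hyperplanes $\alpha=0$ and $\alpha=1$, $\alpha\in\Phi$, cut $\fe$ into faces; the open faces are the chambers. The letters $\tau$ and $C$ denote faces and chambers in the closed dominant cone. We write $\tau\le\tau'$ if $\tau\subset\overline{\tau'}$.

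Let $W_\tau$ be the fixer of $\tau$ and $\mathbb P_\tau$ the corresponding standard parabolic subgroup. Put $X_\tau=\bH\times^{\mathbb P_\tau}U'_\tau$. Add a smallest element $\emptyset$, with $X_\emptyset=\bH$ and $W_\emptyset=W$. For $\tau\le\tau'$ there is a proper map $\pi:X_{\tau'}\to X_\tau$ of smooth connected varieties. For $C\ge\tau$, the complex $L_C^\tau=\pi_*\overline{\mathbb Q}_\ell$ on $X_\tau$ is semisimple. Let $\mathcal S_\tau$ be the set of simple perverse sheaves occurring, up to shift, in some $L_C^\tau$. For $\sigma$-stable $\tau$ we shall prove:

\smallskip
\noindent$(*_\tau)$ \emph{If $A\in\mathcal S_\tau$ is $\sigma$-stable, then $\chi_A$ is a linear combination of the characteristic functions of the $L_C^\tau$, with $C\ge\tau$ and $C$ $\sigma$-stable.}
\smallskip

The proposition follows from $(*_\emptyset)$. Indeed, the characteristic function of $L_C^\emptyset$ is proportional to $\ell_\mu$ for $\mu\in C^\sigma$. For the chamber on which all positive roots exceed $1$, the complex $L_C^\emptyset$ is the Springer sheaf. The Green functions are combinations of the $\chi_A$ for its $\sigma$-stable summands, for all $p$ and $q$, by Lusztig \cite{L3} and Shoji \cite{Sh}.

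\emph{The convolution algebra.} By \cite[\S8.6]{CG}, the Ext-algebra of $\bigoplus_{C\ge\tau}L_C^\tau$ is the convolution algebra
\[
B_\tau=\bigoplus_{C,C'\ge\tau}B_\tau(C,C'),\qquad B_\tau(C,C')=H_*^{BM}(X_C\times_{X_\tau}X_{C'}).
\]
Its simple modules are the multiplicity spaces $N_A=\bigoplus_CN_A(C)$, for $A\in\mathcal S_\tau$. Let $1_C$ be the idempotent attached to $C$.

The relative position of the two flags cuts the fibre product into pieces $Z_w$, $w\in W_\tau$. The piece $Z_w$ is a bundle with fibre $U_C\cap U_{wC'}$ over the orbit of pairs of flags in position $w$. It is thus an iterated affine bundle over the flag variety. So $B_\tau(C,C')$ is free over the cohomology of the flag variety, with basis the classes $z_w(C,C')=[\overline{Z_w}]$. For $\tau\le\tau'$, the functor $\pi_*$ identifies $B_{\tau'}$ with the span of the terms with $C,C'\ge\tau'$ and $w\in W_{\tau'}$.

Suppose that a segment from $C$ to $wC'$ meets the chamber $uC''$. Then $C''\ge\tau$ and $u\in W_\tau$, because the star of $\tau$ is convex. We claim that, with $v=u^{-1}w$,
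\begin{equation}\label{conv}
z_u(C,C'')\,z_v(C'',C')=z_w(C,C')+\text{terms of smaller length}.
\end{equation}
The lengths of $u$ and $v$ add up to that of $w$. So two flags in position $w$ determine the middle flag. By convexity,
\[
U_C\cap U_{wC'}\subset U_{uC''},\qquad{\rm Lie}\,U_{uC''}\subset{\rm Lie}\,U_C+{\rm Lie}\,U_{wC'}.
\]
The first inclusion shows that $Z_u\times_{X_{C''}}Z_v\to Z_w$ is an isomorphism. The second shows that this fibre product is transverse. This proves \eqref{conv}.

\emph{The nearest point.} If $\tau\ne\emptyset$, replace each face $\tau'\ge\tau$ by its tangent cone along $\tau$, with vertex at the origin. Fix $b\in\fe$ invariant under $W_\tau$ and $\sigma$. Let $\delta(C)$ be the distance from $b$ to $C$. For $A\in\mathcal S_\tau$, let $\delta(A)$ be the least $\delta(C)$ with $N_A(C)\ne0$.

Fix $A$ and put $\delta=\delta(A)$. Let $\mathcal J$ be the two-sided ideal generated by the $1_C$ with $\delta(C)<\delta$. It kills $N_A$. Let $\beta\in\overline C$ and $\beta'\in\overline{C'}$ be at distance $\delta$ from $b$. If $w\in W_\tau$ and $w\beta'\ne\beta$, the midpoint of $[\beta,w\beta']$ is at distance less than $\delta$ from $b$. By \eqref{conv}, $z_w(C,C')$ then lies in $\mathcal J$ modulo terms of smaller length. Since $\beta$ and $\beta'$ are dominant, induction on the length gives
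\[
B_\tau(C,C')\subset\mathcal J\ \text{ if }\beta\ne\beta',\qquad
B_\tau(C,C')\subset\mathcal J+B_{\tau'}(C,C')\ \text{ if }\beta=\beta',
\]
where $\tau'$ is the face containing $\beta$.

As $N_A$ is simple, the first inclusion shows that $\bigcup_{N_A(C)\ne0}\overline C$ has a unique point $\beta$ nearest to $b$. Put $1'=\sum_{C\ge\tau'}1_C$. The second inclusion shows that $B_{\tau'}$ maps onto $1'(B_\tau/\mathcal J)1'$. Hence $1'N_A$ is a simple $B_{\tau'}$-module, say $N_{A'}$. Moreover $A$ is the only element of $\mathcal S_\tau$ with $\delta(A)\ge\delta$ whose module $1'N_A$ contains $N_{A'}$ as a composition factor.

For $A_1\in\mathcal S_\tau$, the multiplicity of $A_1$ in $\pi_*A'$ is that of $N_{A'}$ in $1'N_{A_1}$. So $\pi_*A'$ is the sum of one shift of $A$ and of shifts of sheaves $A_1$ with $\delta(A_1)<\delta$. If $A$ is $\sigma$-stable, so are $\beta$, $\tau'$ and $A'$, by uniqueness. We obtain
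\begin{equation}\label{tri}
\pi_*\chi_{A'}=c\,\chi_A+\sum_{\delta(A_1)<\delta}c_{A_1}\chi_{A_1},\qquad c\ne0,
\end{equation}
where the sum is over $\sigma$-stable $A_1$.

\emph{The induction.} We prove $(*_\tau)$ by descending induction on $\tau$. Suppose first that $\tau\ne\emptyset$ lies on no hyperplane $\alpha=1$. There is then a single chamber $C\ge\tau$, and $X_C\to X_\tau$ is a flag bundle. So $\mathcal S_\tau$ consists of the constant sheaf, and the characteristic function of $L_C^\tau$ is a nonzero constant.

Next suppose that $\tau$ lies on a hyperplane $\alpha=1$. Let $b_0\ne0$ be the point of the affine span of $\tau$ nearest to the origin. It is orthogonal to the direction of $\tau$, and fixed by $W_\tau$ and $\sigma$. Given $A$, the cones $C$ with $N_A(C)\ne0$ are open. So we can choose $b=\pm b_0$ with $\delta(A)<|b|$. Since $|b|$ is the distance from $b$ to the cone of $\tau$, we have $\tau'\ne\tau$ for $A$ and for every sheaf with smaller $\delta$. Induction on $\delta$ in \eqref{tri} now gives $(*_\tau)$. For $\tau=\emptyset$ the same argument applies with $b=0$. \qed

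\subsection{Distributions of large depth}

We return to the notation of \S\ref{dist}, with a fixed vertex $x$. For $\mu\in\fa$ and $r\in n_0\Z_{\ge0}$, put
\[
K(x,\mu,r)=K_{x+\eps\mu,(r+\eps)+}\qquad(\eps>0\text{ small}).
\]
This group lies between $K_{x,r+}$ and $K_{x,r}$. Its image $V_r(\mu)$ in $V_r$ is made of the root subgroups with $\alpha(\mu)>1$. Without changing these groups, we may assume that $\alpha(\mu)\notin\{0,1\}$ for $\alpha\in\Phi_x$. Then $K(x,\mu,r)$ is normal in the Iwahori subgroup of $x+\eps\mu$. Put $\ell_{\mu,r}=\sum_{h\in\bG_x}{}^h1_{V_r(\mu)}$, so that $\ell_{\mu,0}=\ell_\mu$.

\begin{lemma}\label{deep}
The orthogonal projection on $\cL(\bG_x)$ of a cuspidal function is cuspidal. If $\psi=\sum c_i\ell_{\mu_i}$ is cuspidal, then so is $\psi_r=\sum c_i\ell_{\mu_i,r}$ for every $r$.
\end{lemma}

\begin{proof}
Let $\lambda\ne0$ define the parabolic subgroup $\mathbb P$ of $\bG_x$, with Levi factor $\bL$. Let $\Res$ denote summation along the fibres of $V_r^{\lambda\ge0}\to V_r^{\lambda\ge0}/V_r^{\lambda>0}$. The unipotent radical of $\mathbb P$ acts trivially on this quotient. The function $\Res1_{V_r(\mu)}$ is $q^{\#\{\alpha:\alpha(\mu)>1,\,\alpha(\lambda)>0\}}$ times the indicator function of the subgroup with roots $\alpha(\mu)>1$, $\alpha(\lambda)=0$. Decomposing $\bG_x$ into double cosets under $\mathbb P$ and the Borel subgroup of $\mu$ gives
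\[
\Res\ell_{\mu,r}=\sum_wc(\lambda,\mu,w)\,\ell^\bL_{w\mu,r},
\]
with coefficients independent of $r$. By the Bruhat decomposition of $\bL$, the scalar products $(\ell^\bL_{\mu,r},\ell^\bL_{\mu',r})$ are also independent of $r$. Hence so is the norm of $\Res\psi_r$. This proves the second assertion.

For $r=0$ the formula shows that $\Res$ preserves $\cL$. Harish-Chandra induction also preserves $\cL$, since it takes $\ell_\mu^\bL$ to a multiple of $\ell_{\mu+t\lambda}$ for large $t$. By adjunction $\Res$ preserves $\cL^\perp$. So it commutes with the projection.
\end{proof}

An \emph{exponential polynomial} is a finite sum $\sum_jP_j(r)c_j^r$, with $P_j$ polynomials and $c_j\ne0$, considered on $n\Z_{\ge0}$ for some $n\geq1$. If it vanishes for large $r$, it vanishes at $r=0$. We need a weighted form of Ehrhart's theorem.

\begin{lemma}\label{ehr}
Let $\Lambda\subset\fa$ be a lattice, $\lambda_0$ a rational point, $\xi$ a linear form, and $\Pi$ a nonempty compact rational polytope. Then $\sum_{\lambda\in(\lambda_0+\Lambda)\cap r\Pi}q^{\xi(\lambda)}$ is an exponential polynomial in $r$.
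\end{lemma}

\begin{proof}
The function $1_\Pi$ is an integral combination of indicator functions of closed rational simplices. The coefficients add up to the Euler characteristic of $\Pi$, which is $1$. So the relation survives dilation by any $r\ge0$, including $r=0$, and we may assume that $\Pi$ is a simplex.

Let $v_0,\dots,v_k$ be its vertices, and choose $n$ with $nv_j\in\Lambda$. Each point $(\lambda,r/n)$ in the sum is uniquely the sum of a point of the half-open parallelepiped on the $(nv_j,1)$ and of a nonnegative integral combination of these vectors. The generating series in $r/n$ is therefore $Q(t)/\prod_{j=0}^k(1-q^{\xi(nv_j)}t)$ with $\deg Q\le k$.
\end{proof}

\begin{prop}\label{key}
Let $\psi\in\cL(\bG_x)$ be cuspidal, and let $\psi_r$ be as in Lemma \ref{deep}. For every $x'\in\cA$ and every class function $\phi$ on $\bG_{x'}$, the function $r\mapsto\Delta_{\psi_r}([\phi]_{x'})$ is an exponential polynomial.
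\end{prop}

\begin{proof}
We may take $x'$ rational. Identify $\phi$ with its inflation. Since $G^1$ is unimodular, the function is, up to a constant factor,
\begin{equation}\label{sum}
\vol(K_{x,r+})^{-1}\sum_{g\in G^1/K_{x'}}\int\psi_r\cdot{}^g\phi.
\end{equation}
By the Bruhat decomposition, every conjugate of $K(x,\mu,r)$ meets $K_{x'}$ in a group whose image in $\bG_{x'}$ is conjugate to some $U_\nu$. So \eqref{sum} is zero if $\phi\perp\cL(\bG_{x'})$. We may therefore assume that $\phi=\ell_{\mu'}$.

\emph{Truncation.} A term of \eqref{sum} depends only on $K_xgK_{x'}$, so we may suppose $y=gx'\in\cA$. Choose a basis of $\Phi_x$ for which $y-x$ is dominant. Suppose that some simple root exceeds $r$ on $y-x$, and let $\lambda$ define the corresponding maximal parabolic subgroup of $\bG_x$. The image of $K_{x,r}\cap K_y$ in $V_r$ is then contained in $V_r^{\lambda\ge0}$, and that of $K_{x,r}\cap K_{y,0+}$ contains $V_r^{\lambda>0}$. By cuspidality the term vanishes. We may thus restrict the sum to $x-y\in r\Pi$, for all $r\ge0$. Here $\Pi$ is any sufficiently large rational polytope stable under the Weyl group of $\bG_x$.

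\emph{Expansion.} Expand $\psi_r$ and $\phi$ in the truncated sum. Use the decomposition of $G^1$ into double cosets under the Iwahori subgroups of $x+\eps\mu_i$ and $x'+\eps\mu'$, and apply \eqref{index}. We obtain a linear combination, with coefficients independent of $r$, of sums
\begin{equation}\label{sum2}
\sum_{\substack{w\in W_a\\x-wx'\in r\Pi}}q^{\#\{a\,:\,a(y)>0>a(y')\}-\#\{a\,:\,a(y)>r+\eps,\ a(y')<\eps\}},
\end{equation}
where $y=x+\eps\mu_i$ and $y'=w(x'+\eps\mu')$. By periodicity, one small $\eps$ computes these exponents for all $w$ and $r$.

Split $W_a$ into cosets of a lattice $\Lambda$ of translations on which all the gradients take values in $n_0\Z$. On one coset, $\lambda=x-wx'$ runs over a set $\lambda_0+\Lambda$, and $y-y'=\lambda+\eps d$ for a fixed vector $d$.

Consider a progression $a+n_0\Z$, with gradient $\alpha$. Its contribution to the second count in \eqref{sum2} is $\max(0,m)$, where
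\[
m=\Big\lfloor\frac{a(y)-r-\eps}{n_0}\Big\rfloor-\Big\lfloor\frac{a(y')-\eps}{n_0}\Big\rfloor.
\]
This is an affine function of $(\lambda,r)$ on the coset. It is nonnegative if $\alpha(\lambda+\eps d)>r$, and nonpositive otherwise. The first count has the same form, with $0$ in place of $r$. So the summand in \eqref{sum2} is a finite product of factors
\[
1+(q^{\pm m}-1)\cdot1_{\alpha(\lambda+\eps d)>sr},\qquad s\in\{0,1\}.
\]

If $\alpha(d)>0$, the indicator function here is that of $\alpha(\lambda)\ge sr$. If $\alpha(d)\le0$, it is $1$ minus that of $\alpha(\lambda)\le sr$. For $r=1$, \emph{all these closed half-spaces contain the point $td$} once $t$ is large. There are finitely many vectors $d$, so we can choose $\Pi$ to contain these points.

Multiplying out, we write \eqref{sum2}, for all $r\ge0$, as a finite linear combination of sums
\[
c^r\sum_{\lambda\in(\lambda_0+\Lambda)\cap r\Pi'}q^{\xi(\lambda)},\qquad c\ne0.
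\]
Each $\Pi'$ is the intersection of $\Pi$ with some of the half-spaces. It contains $td$, so it is nonempty; this is what makes the formula valid at $r=0$. Lemma \ref{ehr} concludes the proof.
\end{proof}

\subsection{The main result}

\begin{theo}\label{main}
\begin{enumerate}
\item For all $F$ and $G$, we have $\cD_{\rm unif}|_\cH\subset\cD_u|_\cH$.
\item If the characteristic of $F$ is not $2$, the two spaces are equal.
\item If $F$ has characteristic $2$ and $G$ is unramified, they are equal if and only if (E) fails.
\end{enumerate}
\end{theo}

\begin{proof}
(1) Let $f\in\cH_0$ be killed by $\cD_u$, and decompose it as in \eqref{cusp}. Fix $E\in R$ and a parabolic subgroup $P$ with Levi factor $M=M_E$. Let $\psi$ be the projection of $\overline{\phi_E}$ on $\cL(\bG_E)$. By Lemma \ref{deep}, applied to $M$, all the $\psi_r$ are cuspidal.

The function $f^P$ is killed by the unipotent distributions of $M$. Since the unipotent set of $M$ is closed, $f^P\equiv f'$ for some $f'$ vanishing on that set. By Lemma \ref{finite}, $\bar\Delta_{\psi_r}(f^P)=0$ for large $r$. By Lemma \ref{ct} and Proposition \ref{key}, $\bar\Delta_{\psi_r}(f^P)$ is an exponential polynomial in $r$. It therefore vanishes at $r=0$, which says that $D_{E,\psi}(f)=0$.

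Lemma \ref{orth} gives $(\psi,\phi_E)=0$, so $\phi_E\perp\cL(\bG_E)$. By Proposition \ref{green}, $\phi_E\perp\cG(\bG_E)$, that is, $\phi_E\in\cN(\bG_E)$. This holds for all $E$, so every uniform distribution kills $f$.

(2) We must show that $\cD_u$ kills $[e]_x$ for $e\in\cN(\bG_x)$. If $p$ is odd, $[e]_x$ vanishes on $\cU$ by Proposition \ref{van}(1).

Suppose that $F$ has characteristic zero, and let $J$ be a unipotent orbital integral. By Ranga Rao's formula \cite{R}, there is a cocharacter $\lambda$ of $S$ with the following property. Let $P$ be the associated parabolic subgroup, and let $N_i$ be generated by the root subgroups with $\alpha(\lambda)\ge i$. Then
\[
J(f)=\int_K\int_{N_2}f(kuk^{-1})\,\varphi(u)\,du\,dk.
\]
Here $K$ is a special maximal compact subgroup, $\varphi$ is a locally integrable function of $u$ modulo $N_3$, and $P$ acts on $\varphi\,du$ through its modulus character. Decompose $G$ into double cosets $PnK_x$. Then $J([e]_x)$ is a combination of the integrals $\int_{N_2}[{}^ne]_{nx}\,\varphi\,du$. The images of $N_2\cap K_{nx}$ and $N_3\cap K_{nx}$ in $\bG_{nx}$ are $U'_{\lambda/2}$ and $U_{\lambda/2}$. Integrating first over $N_3\cap K_{nx}$, we get zero by Proposition \ref{van}(2).

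(3) If (E) fails, apply (1) and Theorem \ref{thE}. Otherwise choose $E$ and $e$ as in the proof of Theorem \ref{thE}, with $E$ passing through a hyperspecial point. Then $M=M_E$ comes by base change from the $\Fq$-group $\bG_E$. Let $\underline B$ be a Borel subgroup of its adjoint group, $\underline N$ the unipotent radical, and $\underline N^{\rm reg}$ the open $\underline B$-orbit of regular elements. By Proposition \ref{van}(3), there is $u_0\in\underline N^{\rm reg}(\Fq)$ with $e(u_0)\ne0$.

Let $\underline Z$ be the reduced centralizer of $u_0$ in $\underline B$. The map $\underline B/\underline Z\to\underline N^{\rm reg}$ is a universal homeomorphism. So the finite \'etale cover $\underline B/\underline Z^0\to\underline B/\underline Z$ comes from a $\underline B$-equivariant finite \'etale cover $\underline Y\to\underline N^{\rm reg}$ defined over $\Fq$. Let $Y\subset\underline N(F)$ be the image of $\underline Y(F)$. It is open and stable under $\underline B(F)$. Hence, with $K$ the hyperspecial subgroup of $M$ at $E$,
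\[
D(f)=\int_K\int_Yf(kuk^{-1})\,du\,dk
\]
is a unipotent distribution on $M$, invariant under the $F$-points of the adjoint group.

Let $u\in\underline N(F)\cap K$ have regular reduction $\bar u$. The fibre of $\underline Y$ at $u$ is finite \'etale over the ring of integers. So $u\in Y$ if and only if $\bar u$ lifts to $\underline Y(\Fq)$. By Lang's theorem, this means that $\bar u$ is conjugate to $u_0$ under $\underline B(\Fq)$. Since $e$ vanishes on the non-regular unipotent elements, $D([e]_E)$ is a positive multiple of $e(u_0)$.

The vertices $nE$ occurring in Lemma \ref{ct} are hyperspecial for $M$, hence conjugate to $E$ under the adjoint group. The function $e$ is invariant under automorphisms. So all the terms in that lemma give the same value of $D$. The unipotent distribution $f\mapsto D(f^P)$ on $G$ is therefore nonzero on $[e]_E$, and it is not uniform.
\end{proof}

Combining this with Theorems \ref{thss} and \ref{thE}, we obtain:

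\begin{cor}
Suppose that the characteristic of $F$ is not $2$. Under (C1), the orbital integrals of regular reduction span $\cD_u|_\cH$. For every $q$, we have $\cD_u|_\cH=\cD_{c,1}|_\cH$ if and only if (E) fails.
\end{cor}

\end{document}
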